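\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Short proofs of two criteria for the Hilbert Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demeio gave two criteria for the rational points of a variety to form a non-thin set. The first concerns quotients by finite groups, the second surfaces with two elliptic fibrations. We give simpler proofs of both.

The criterion for quotients follows from a single isomorphism of tensor products, with no distinction between types of covers.

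The criterion for surfaces follows by considering a rational point that lifts to as few covers as possible. The argument does not use Faltings' theorem.
\end{abstract}

\section{Introduction}

Hilbert's Irreducibility Theorem allows one to specialize a Galois cover of a rational variety over a number field without changing its group. Noether hoped to realize every finite group $G$ in this way, starting from the cover $\A^n\to\A^n/G$, but the quotient turned out not to be rational in general. Colliot-Th\'el\`ene and Sansuc \cite{CTS} isolated what the specialization argument requires of the base: its rational points must not form a thin set. This condition is called the \emph{Hilbert Property}. They asked whether it holds for all unirational varieties over number fields.

In \cite{Dem20}, Demeio established it for several non-rational varieties by means of two main theorems. The purpose of this paper is to give simpler proofs of these two theorems. The statements are not new.

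\smallskip

The first one concerns quotients.

\begin{theorem}[Demeio]\label{thm:quotient}
Let $X$ be a geometrically integral variety over a perfect field $k$, with a generically free action of a finite group $G$. Let $(L_i/k)_{i\in I}$ be Galois extensions and $\alpha_i:\Gal(L_i/k)\to G$ isomorphisms. Suppose that:
\begin{itemize}
\item[(i)] every twist $X_{\alpha_i}$ has the Hilbert Property;
\item[(ii)] every finite extension of $k$ is linearly disjoint from some $L_i$.
\end{itemize}
Then $X/G$ has the Hilbert Property.
\end{theorem}

The only earlier proof that we know is the original one, to which the recent survey \cite[Thm.~2.7]{FJ} also refers. It divides the covers of $X/G$ into those that stay geometrically irreducible over $X$ and those that do not. The latter are factored over $\bar k$ through intermediate quotients $X/H$, and are then excluded by computing fields of definition of points on these quotients. We show instead that \emph{all} the given covers stay irreducible over a suitable twist. Asking for irreducibility over $k$, rather than over $\bar k$, makes the second case disappear. The isomorphism responsible for this, (\ref{eq:crossing}) below, is classical: it underlies Chebotarev's field crossing argument and the twisting lemma (see \cite{DL}).

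\smallskip

The second theorem concerns surfaces.

\begin{theorem}[Demeio]\label{thm:surface}
Let $E$ be a smooth projective simply connected surface over a number field $K$, and let $\pi_1,\pi_2:E\to\PP^1$ be elliptic fibrations for which $\pi_1\times\pi_2:E\to\PP^1\times\PP^1$ is finite. If $E(K)$ is Zariski-dense, then $E$ has the Hilbert Property.
\end{theorem}

The idea of moving rational points along two fibrations is due to Corvaja and Zannier \cite{CZ}, who applied it to the Fermat quartic. The statement in \cite{Dem20} has one more hypothesis: the restriction of each fibration to the generic fiber of the other must have non-constant branch points. Demeio removed it in \cite{Dem21}, by a shorter argument which is the simplest that we know, and which is taken over in \cite[Thm.~6.1]{GM} and \cite[Sec.~2]{DSW}. That argument sorts the covers according to the fibrations for which their branch divisor is vertical, and discards them one fibration at a time. It combines the theorems of Merel, Faltings and Mordell--Weil with a lemma on cofinite unions of cosets \cite[Lem.~3.2]{CZ}.

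We keep the use of Merel's theorem and the geometric observation that every cover ramifies along the fibers of one of the two fibrations. The rest is replaced by an extremal argument. Take a sufficiently general rational point $P$ that lifts to as few covers as possible, and make it the origin of a fiber. On an \'etale cover of this fiber, a highly divisible point lifts only if $P$ does. On a ramified cover, most such points do not lift at all. So if $P$ lifted to any cover, we could find a better point. No cosets have to be considered. Moreover, since we need only one better point, Faltings' theorem can be replaced by Mumford's estimate of 1965, which is a short consequence of the theory of heights and the Mordell--Weil theorem.

Neither of these two facts about covers of a fiber is new. The first is standard, and is used in the same way for abelian varieties by Xu \cite[Lem.~2.2]{Xu}, who combines it with the main theorem of \cite{CDJLZ}. Obtaining the second by counting points of bounded height is a classical device (cf.\ \cite{SerreMW}).

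\smallskip

Section \ref{sec:background} fixes the terminology and states the two arithmetic results that we quote. In Section \ref{sec:quotient} we prove Theorem \ref{thm:quotient} and recover its application to solvable groups. Section \ref{sec:surface}, which can be read separately, contains the proof of Theorem \ref{thm:surface}.

\section{Background and notation}\label{sec:background}

\paragraph{Notation}
The letter $k$ stands for a perfect field and $K$ for a number field. Varieties are quasi-projective, and fibers and inverse images are scheme-theoretic. An \emph{elliptic fibration} on a smooth projective surface is a morphism to $\PP^1$ whose generic fiber is a smooth geometrically connected curve of genus $1$. It need not have a section. A geometrically connected $K$-variety $E$ is \emph{simply connected} if $E_{\bar K}$ has no connected finite \'etale cover of degree $>1$. This holds in particular if $E(\mathbb C)$ is simply connected.

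\paragraph{Twists}
Let a finite group $G$ act on a geometrically integral $k$-variety $X$, let $L/k$ be a Galois extension, and let $\alpha:\Gal(L/k)\to G$ be an isomorphism. Then $G$ acts on $L$ through $\alpha$, and the \emph{twist} $X_\alpha$ is the quotient of $X\times_k\Spec L$ by the diagonal action. It is a $k$-form of $X$, with function field
\[
k(X_\alpha)=(k(X)\otimes_kL)^G .
\]
The first projection induces a finite surjective morphism $q:X_\alpha\to X/G$.

\paragraph{Thin sets}
Given $\phi:Y\to X$, we say that a point of $X(k)$ \emph{lifts to} $Y$ if it belongs to $\phi(Y(k))$. Let $X$ be geometrically integral. A subset $S\subset X(k)$ is \emph{thin} if there are a dense open set $V\subset X$ and finitely many dominant generically finite morphisms $\phi_j:Y_j\to X$ of degree $>1$, with $Y_j$ integral, such that every point of $S\cap V$ lifts to some $Y_j$. The variety $X$ has the \emph{Hilbert Property} if $X(k)$ is not thin \cite[Ch.~3]{Serre}.

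After shrinking $V$, we may assume that the $\phi_j$ are finite and flat over $V$. If $X$ is normal, we may also replace $Y_j$ by the normalization of $X$ in $k(Y_j)$, since the two agree over a dense open subset of $X$. The $Y_j$ that are not geometrically integral then have no rational points, and may be omitted.

\paragraph{Rational points on curves}
We write $h$ for the logarithmic height on $\PP^1(K)$. The following results are used only in Section \ref{sec:surface}.

\begin{theorem}[Mumford \cite{Mumford}; see also {\cite[Sec.~B.6]{HS}}]\label{thm:mumford}
Let $C/K$ be a smooth projective geometrically connected curve of genus $\geq2$, and let $f:C\to\PP^1$ be a non-constant morphism. Then
\[
\#\{y\in C(K):h(f(y))\leq T\}=O(\log T)\qquad(T\to\infty).
\]
\end{theorem}

\begin{theorem}[Merel \cite{Merel}]\label{thm:merel}
There is an integer $m\geq1$, depending only on $K$, that annihilates every $K$-rational torsion point of every elliptic curve over $K$.
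\end{theorem}

\section{Descent to a quotient}\label{sec:quotient}

\subsection{Proof of Theorem \ref{thm:quotient}}

Put $F=k(X/G)=k(X)^G$. As the action is generically free, $k(X)/F$ is Galois with group $G$. The theorem rests on the following lemma.

\begin{lemma}\label{lem:field}
Let $M$ be a finite extension of $k(X)$, and let $k'$ be the algebraic closure of $k$ in $M$. Let $L/k$ be a Galois extension linearly disjoint from $k'$, and let $\alpha:\Gal(L/k)\to G$ be an isomorphism. Then $M\otimes_Fk(X_\alpha)$ is a field.
\end{lemma}

\begin{proof}
By Galois descent for vector spaces, the natural map $k(X)\otimes_FW^G\to W$ is bijective for every $k(X)$-vector space $W$ with a semilinear action of $G$. For $W=k(X)\otimes_kL$ this map is an isomorphism of $k(X)$-algebras, and $W^G=k(X_\alpha)$. Extending scalars from $k(X)$ to $M$ gives
\begin{equation}\label{eq:crossing}
M\otimes_Fk(X_\alpha)\;\cong\;M\otimes_kL .
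\end{equation}
Write $L=k[t]/(p)$ with $p$ monic. The coefficients of a monic factor of $p$ in $M[t]$ are algebraic over $k$, so they lie in $k'$. Since $p$ is irreducible over $k'$ by hypothesis, it is irreducible over $M$. Hence $M\otimes_kL$ is a field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Suppose that $(X/G)(k)$ is thin. Then there are a dense open set $V\subset X/G$ and finitely many finite flat morphisms $\phi_j:Y_j\to V$ of degree $>1$, with $Y_j$ integral, such that every point of $V(k)$ lifts to some $Y_j$.

Embed $k(X)$ and all the $k(Y_j)$, over $F$, in one finite extension $M$ of $F$. Since $M$ is finitely generated over $k$, the algebraic closure $k'$ of $k$ in $M$ is finite over $k$. By (ii), some $L_i$ is linearly disjoint from $k'$. Let $V'=q^{-1}(V)\subset X_{\alpha_i}$.

Each morphism $Y_j\times_VV'\to V'$ is finite and flat of degree $\deg\phi_j>1$. Its generic fiber is the spectrum of $k(Y_j)\otimes_Fk(X_{\alpha_i})$, which is a subring of a field by Lemma \ref{lem:field}. By flatness, $Y_j\times_VV'$ is therefore integral. Every point of $V'(k)$ lifts to one of these varieties, because its image in $V(k)$ lifts to some $Y_j$. Thus $X_{\alpha_i}(k)$ is thin, contrary to (i).
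\end{proof}

\subsection{Linear actions of solvable groups}

The non-rational unirational examples of \cite{Dem20} come from the following consequence, together with Saltman's non-rational quotients by $p$-groups \cite{Saltman}.

\begin{corollary}[Demeio]
If a finite solvable group $G$ acts linearly on $\A^n_{\Q}$, then $\A^n/G$ has the Hilbert Property.
\end{corollary}

\begin{proof}
Replacing $G$ by a quotient, we may assume that the action is faithful. Every twist is an affine space by Hilbert's Theorem 90, so (i) is Hilbert's Irreducibility Theorem. To check (ii), let $k'$ be a number field and let $r$ exceed the number of its subfields. Every finite solvable group is a Galois group over $\Q$, by Shafarevich's theorem \cite[Thm.~9.6.1]{NSW}. Applying this to $G^r$ gives linearly disjoint Galois extensions $L_1,\dots,L_r$ with group $G$. Two of the fields $L_i\cap k'$ coincide, so they equal $\Q$, and the corresponding $L_i$ are linearly disjoint from $k'$.
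\end{proof}

\section{Surfaces with two elliptic fibrations}\label{sec:surface}

\subsection{Covers of an elliptic curve}

The next lemma provides the step from one rational point to a better one.

\begin{lemma}\label{lem:curve}
Let $A/K$ be an elliptic curve with origin $P$, and suppose that $A(K)$ contains a point $Q$ of infinite order. Let $\phi:C\to A$ be a finite morphism, where $C$ is a smooth projective $K$-curve, possibly disconnected. Then there are infinitely many $P'\in A(K)$ with the following property: if $P'$ lifts to a component $C_0$ of $C$, then $C_0$ is \'etale over $A$ and $P$ lifts to $C_0$.
\end{lemma}

\begin{proof}
Let $N=(\deg\phi)!$, and consider the distinct points $P_n=[nN]Q$, $n\geq1$. Only the components of $C$ with a $K$-point matter, and these are geometrically connected.

A ramified component has genus $\geq2$, by the Riemann--Hurwitz formula. If $x$ is a Weierstrass coordinate on $A$, then $h(x(P_n))=O(n^2)$ \cite[Thm.~VIII.9.3]{Silverman}. By Theorem \ref{thm:mumford} with $f=x\circ\phi$, only $O(\log T)$ of the points $P_1,\dots,P_T$ lift to a ramified component. Hence infinitely many $P_n$ lift to no ramified component.

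Now suppose that $P_n=\phi(y)$ with $y\in C_0(K)$, where $\phi_0=\phi|_{C_0}$ is \'etale of degree $e$. Then $C_0$ has genus $1$ and $e$ divides $N$. By Riemann--Roch, the $K$-rational divisor of degree one
\[
(y)-\frac{nN}{e}\,\phi_0^*\bigl((Q)-(P)\bigr)
\]
is linearly equivalent to $(y')$ for some $y'\in C_0(K)$. Pushing forward to $A$, we get
\[
(\phi(y'))\sim(P_n)-nN\bigl((Q)-(P)\bigr)\sim(P),
\]
so $\phi(y')=P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

Let $E,\pi_1,\pi_2$ be as in the theorem. We need two facts about general fibers. Both occur in \cite{Dem21} (for the first, see also \cite{Dem20}), and we include their proofs.

\begin{lemma}\label{lem:rank}
For $j=1,2$ there is a dense open set $U_j\subset E$ such that, for every $P\in U_j(K)$, the fiber of $\pi_j$ through $P$ is smooth and, with $P$ as origin, has a $K$-point of infinite order.
\end{lemma}

\begin{proof}
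Let $m$ be as in Theorem \ref{thm:merel}, let $H$ be an ample line bundle on $E$, and let $d>0$ be its degree on the fibers of $\pi_j$. Let $E^\circ$ be the union of the smooth fibers. For a point $P$ on a smooth fiber $A$, put $\xi_P=H|_A\otimes\OO_A(-dP)$. These line bundles of degree $0$ form a family over $E^\circ$: they are the restrictions of $\mathrm{pr}_2^*H\otimes\OO(-d\Delta)$ to the fibers of $\mathrm{pr}_1:E^\circ\times_{\PP^1}E^\circ\to E^\circ$, where $\Delta$ is the diagonal. By semicontinuity, the set $U_j$ where $\xi_P^{\otimes m}$ is non-trivial, that is, has no non-zero section, is open. It is non-empty, because on a geometric fiber $P\mapsto\xi_P^{\otimes m}$ is multiplication by $-md$ up to a translation. For $P\in U_j(K)$, the point $\xi_P\in\operatorname{Pic}^0(A)\cong A(K)$ is not annihilated by $m$, so it has infinite order.
\end{proof}

\begin{lemma}\label{lem:ramified}
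Let $\phi:Y\to E$ be a finite surjective morphism of degree $>1$, with $Y$ normal and geometrically integral. Then there is $j\in\{1,2\}$ such that, for every fiber $A$ of $\pi_j$, no connected component of $\phi^{-1}(A)$ is \'etale over $A$.
\end{lemma}

\begin{proof}
We may work over $\bar K$. Since $E$ is simply connected, $\phi$ is not \'etale. As $Y$ is normal and $E$ is smooth, purity of the branch locus \cite[Tag 0BMB]{Stacks} gives an irreducible projective curve $R\subset Y$ in the support of $\Omega_{Y/E}$. The morphism $(\pi_1\times\pi_2)\circ\phi$ is finite, so some $\pi_j\circ\phi$ is non-constant on $R$. Let $Y\to B\to\PP^1$ be its Stein factorization. Then $R$ maps onto the irreducible curve $B$. Each connected component of $\phi^{-1}(A)$ is, as a set, a fiber of $Y\to B$, so it meets $R$. Since relative differentials commute with base change, it is ramified over $A$ at any such point.
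\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $V\subset E$ be a dense open set, and let $\phi_i:Y_i\to E$, $1\leq i\leq r$, be finite surjective morphisms of degree $>1$, with $Y_i$ normal and geometrically integral. We must find a point of $V(K)$ that lifts to no $Y_i$.

Each $Y_i$ has only finitely many singular points. By generic smoothness \cite[Cor.~III.10.7]{Hartshorne}, the curves $\phi_i^{-1}(A)$ are therefore smooth for all but finitely many fibers $A$ of $\pi_1$ and $\pi_2$. Let $U$ be the complement of the exceptional fibers in $V\cap U_1\cap U_2$. The set $U(K)$ is non-empty, since $E(K)$ is dense. Choose $P\in U(K)$ for which
\[
I(P)=\{i: P\text{ lifts to }Y_i\}
\]
has as few elements as possible. We claim that $I(P)$ is empty.

Suppose that $i_0\in I(P)$. Let $\pi_j$ be the fibration that Lemma \ref{lem:ramified} provides for $\phi_{i_0}$, and let $A$ be its fiber through $P$, with $P$ as origin. By Lemma \ref{lem:rank}, we may apply Lemma \ref{lem:curve} to
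\[
\coprod_{i=1}^r\phi_i^{-1}(A)\longrightarrow A .
\]
Since $A\setminus U$ is finite, one of the resulting points $P'$ lies in $U(K)$. If $i\in I(P')$, then $\phi_i^{-1}(A)$ has a component which is \'etale over $A$ and to which $P$ lifts. The first property gives $i\neq i_0$, and the second gives $i\in I(P)$. Hence $I(P')\subset I(P)\setminus\{i_0\}$, contradicting the choice of $P$.
\end{proof}

\begin{remark}
The simple connectedness of $E$ and the finiteness of $\pi_1\times\pi_2$ served only to find, on each cover, a ramification curve that is not contracted by all the fibrations. The same proof therefore gives the more general theorem of \cite{Dem21}, in which $E$ has any number $n\geq 2$ of elliptic fibrations, and the complement of the curves contracted by all of them is assumed to be simply connected.
\end{remark}

\begin{thebibliography}{CDJLZ22}

\bibitem[CTS87]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

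\bibitem[CDJLZ22]{CDJLZ}
P. Corvaja, J. L. Demeio, A. Javanpeykar, D. Lombardo and U. Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. \textbf{158} (2022); arXiv:2011.12840.

\bibitem[CZ17]{CZ}
P. Corvaja and U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017), 579--602.

\bibitem[DL12]{DL}
P. D\`ebes and F. Legrand, \emph{Twisted covers and specializations}, in: Galois--Teichm\"uller theory and arithmetic geometry, Adv. Stud. Pure Math. \textbf{63} (2012), 141--162.

\bibitem[Dem20]{Dem20}
J. L. Demeio, \emph{Non-rational varieties with the Hilbert Property}, Int. J. Number Theory \textbf{16} (2020); arXiv:1801.10413.

\bibitem[Dem21]{Dem21}
J. L. Demeio, \emph{Elliptic fibrations and the Hilbert Property}, Int. Math. Res. Not. (2021); arXiv:1808.09808.

\bibitem[DSW25]{DSW}
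J. Demeio, S. Streeter and R. Winter, \emph{Hilbert property for low-genus families and degree-one del Pezzo surfaces}, arXiv:2510.13967.

\bibitem[FJ25]{FJ}
A. Fehm and A. Javanpeykar, \emph{Hilbert properties of varieties}, arXiv:2511.18431.

\bibitem[GM21]{GM}
D. Gvirtz-Chen and G. Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, arXiv:2109.03726.

\bibitem[Har77]{Hartshorne}
R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[HS00]{HS}
M. Hindry and J. H. Silverman, \emph{Diophantine Geometry: An Introduction}, Graduate Texts in Math. 201, Springer, 2000.

\bibitem[Mer96]{Merel}
L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem[Mum65]{Mumford}
D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

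\bibitem[NSW08]{NSW}
J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[Sal84]{Saltman}
D. J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Ser97]{SerreMW}
J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Ser08]{Serre}
J.-P. Serre, \emph{Topics in Galois Theory}, 2nd ed., A K Peters, 2008.

\bibitem[Sil09]{Silverman}
J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Math. 106, Springer, 2009.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Xu26]{Xu}
Z. Xu, \emph{Potential Hilbert property for generalized Kummer varieties}, arXiv:2612.39125.

\end{thebibliography}

\end{document}
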